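\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{de}[tw]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[tw]{Remark}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\axl}{axl}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sy}{\sigma_{\rm y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Sym}{\mathcal S^3}
\newcommand{\Sd}{\mathcal S^3_{\rm dev}}
\title{\textbf{A short existence proof for the Armstrong-Frederick plasticity model with Cosserat effects}}
\author{Claude}
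\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Che{\l}mi\'nski, Neff and Owczarek that the quasistatic Armstrong-Frederick model with Cosserat effects has a solution in the sense of an energy inequality. The backstress depends Lipschitz continuously on the history of the plastic strain rate, so one contraction solves the Yosida approximation, without any truncation. Each approximation already meets the definition of solution, which proves the theorem for all mixed boundary conditions. For Dirichlet conditions a single estimate also gives a limit of the approximations, and this limit obeys the yield condition. We show that such a limit need not exist when tractions are prescribed.
\end{abstract}

\section{Introduction}

Armstrong and Frederick \cite{AF} described the hardening of metals under cyclic loads by coupling the backstress $b$ to the plastic strain $\ve^p$ through the law
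\[
b_t=c\,\ve^p_t-d\,|\ve^p_t|\,b,\qquad c,d>0 .
\]
The last term, known as the recall term, confines $b$ to the ball of radius $c/d$. It also destroys the monotonicity on which the usual existence theory of plasticity rests.

For a single material point the law is well posed, as Brokate and Krej\v{c}\'{\i} proved in \cite{BK1,BK2}. Less is known about the boundary value problem. Che{\l}mi\'nski \cite{C} studied its Yosida approximation and obtained a reduced energy inequality in the limit. Francfort and Stefanelli \cite{FS} constructed an evolution in rescaled time for a regularized model. Che{\l}mi\'nski, Neff and Owczarek \cite{CNO} added Cosserat microrotations, following \cite{NC}. Their main result, \cite[Theorem 3.3]{CNO}, is the existence of a solution with square integrable time derivatives, the flow rule being replaced by an energy inequality. The sequel \cite{CNO2} relies on the same proof, and we know of no other.

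That proof has two levels of approximation. To solve the Yosida problem with parameter $\nu$, the backstress is projected onto a ball and the plastic strain rate is cut off at a height $k$. The truncated problem is solved by a theorem from \cite{NC}. The cut-off is then removed by an energy estimate and a strong convergence theorem from \cite{C}, which belongs to the theory of Lipschitz perturbations of monotone fields. A second estimate, with several boundary terms, prepares the limit $\nu\to0$.

In this paper the only unknown is the plastic strain rate. Once the rate is given, the backstress equation is \emph{linear}, and the recall term is a damping term. The Yosida problem therefore becomes a Lipschitz Volterra equation. The projection, the cut-off, the estimate in $k$ and the strong convergence theorem are no longer needed. The estimate in $\nu$ reduces to one differential inequality, because all data are collected in one elastic stress. Apart from linear elliptic theory we use only Banach's fixed point theorem and weak compactness in Hilbert space.

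Several ingredients are known, and we prove them again for completeness. The elimination of the linear equations is classical, see \cite{G,AC}, and so are contraction arguments in viscoplasticity, see \cite{IS}. The same is true of solving for the backstress by variation of constants, cf.\ \cite{BK2}. The bound $|b|\le c/d$ and the set of test functions, with the pointwise inequality behind it, come from \cite{C}. The coercivity due to the Cosserat coupling was found in \cite{NC}. From \cite{CNO} we take the computation leading to the energy inequality, and the idea of differentiating the Yosida potential and using $b_t\cdot\ve^p_t\ge0$.

\section{The model with Cosserat effects}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer normal $n$. Let $\Gamma_D,\Gamma_N$ be disjoint open subsets of $\partial\Omega$ whose closures cover $\partial\Omega$, with $\Gamma_D$ of positive area. The symbols $\Sym$, $\Sd$ and $\so(3)$ stand for the symmetric, the symmetric trace-free and the skew-symmetric $3\times3$ matrices. For $A\in\so(3)$ put $\axl A=(A_{12},A_{13},A_{23})$, so that $A\cdot B=2\axl A\cdot\axl B$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and abbreviate
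\[
p=\ve^p,\qquad H=L^2(\Omega;\Sd),\qquad V=\{v\in H^1(\Omega;\R^3):v=0\text{ on }\Gamma_D\}.
\]
The constants $\mu,\lambda,\mu_c,l_c,\sy,c,d$ are positive, $\D e=2\mu e+\lambda(\tr e)I$ is the elasticity tensor, and $\ve(u)$ is the symmetric part of $\nabla u$.

The displacement $u$, the stress $T$ and the microrotation $A$ satisfy the linear equations
\begin{equation}\label{lin}
\begin{aligned}
\Div T&=-f,\\
T&=T_E+2\mu_c(\skw\nabla u-A),\qquad T_E=\D(\ve(u)-p),\\
-l_c\,\Delta\axl A&=\mu_c\axl(\skw\nabla u-A)
\end{aligned}
\end{equation}
and the boundary conditions
\begin{equation}\label{bc}
u=g_D\ \text{ on }\Gamma_D,\qquad Tn=g_N\ \text{ on }\Gamma_N,\qquad A=A_D\ \text{ on }\partial\Omega .
\end{equation}
With $I_K$ the indicator function of $K=\{\xi\in\Sd:|\xi|\le\sy\}$, the internal variables evolve by
\begin{gather}
p_t\in\partial I_K(\dev T_E-b),\qquad b_t=c\,p_t-d\,|p_t|\,b,\label{flow}\\
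p(0)=p^0,\qquad b(0)=b^0.\label{ic}
\end{gather}
The total energy is
\[
\E=\tfrac12(\D^{-1}T_E,T_E)+\mu_c\|\skw\nabla u-A\|^2+2l_c\|\nabla\axl A\|^2+\tfrac1{2c}\|b\|^2 .
\]

Normal traces have their usual weak meaning. If $S$ and $\Div S$ belong to $L^2(\Omega)$, then $Sn=g_N$ on $\Gamma_N$ means that $(S,\nabla v)+(\Div S,v)=\langle g_N,v\rangle$ for all $v\in V$. If $Sn=0$ on $\Gamma_N$, then
\begin{equation}\label{green}
\langle Sn,g\rangle_{\Gamma_D}=(S,\nabla w)+(\Div S,w)
\end{equation}
for any $w\in H^1(\Omega;\R^3)$ with $w=g$ on $\Gamma_D$.

\section{Main result}

Fix an arbitrary final time $T_e>0$. The hypotheses are those of \cite{CNO}. The data satisfy
\begin{equation}\label{data}
\begin{aligned}
f&\in H^1(0,T_e;L^2(\Omega;\R^3)),& g_D&\in H^1(0,T_e;H^{1/2}(\Gamma_D;\R^3)),\\
g_N&\in H^1(0,T_e;H^{-1/2}(\Gamma_N;\R^3)),& A_D&\in H^1(0,T_e;H^{3/2}(\partial\Omega;\so(3))),
\end{aligned}
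\end{equation}
and the initial values satisfy
\begin{equation}\label{init}
p^0,b^0\in H,\qquad |b^0|\le c/d,\qquad |\dev T_E^0-b^0|\le\sy\quad\text{a.e. in }\Omega .
\end{equation}
Here $T_E^0$ is obtained by solving \eqref{lin}, \eqref{bc} at $t=0$ with $p=p^0$. Solutions are sought in the Hilbert space
\[
\X=H^1\big(0,T_e;\,H^1(\Omega;\R^3)\times L^2(\Omega;\R^{3\times3})\times H^2(\Omega;\so(3))\times H\times H\big).
\]
A \emph{test pair} is a pair $(\hat T,\hat b)\in L^2(0,T_e;L^2(\Omega;\Sym)\times H)$ such that $\Div\hat T\in L^2(0,T_e;L^2(\Omega;\R^3))$, $\hat Tn=g_N$ on $\Gamma_N$, and
\begin{equation}\label{test}
|\dev\hat T-\hat b|+\frac d{2c}|\hat b|^2\le\sy\quad\text{a.e. in }\Omega\times(0,T_e).
\end{equation}

\begin{de}[energy inequality; {\cite[Definition 3.2]{CNO}}]\label{def}
A vector $(u,T,A,p,b)\in\X$ with $b\in L^\infty(\Omega\times(0,T_e))$ is an energy solution of \eqref{lin}--\eqref{ic} if it satisfies \eqref{lin}, \eqref{bc}, \eqref{ic} and
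\begin{equation}\label{ei}
\E(t)\le\E(0)+\int_0^t\PP\,d\tau
\end{equation}
for every $t\in(0,T_e)$ and every test pair, where
\begin{align*}
\PP={}&(f+\Div\hat T,u_t)+\langle(T-\hat T)n,g_{D,t}\rangle_{\Gamma_D}+(\D^{-1}T_{E,t},\hat T)\\
&+\tfrac1c(b_t,\hat b)+4l_c\langle\partial_n\axl A,\axl A_{D,t}\rangle_{\partial\Omega}.
\end{align*}
\end{de}

Three points of notation in \cite{CNO} need a comment. Condition \eqref{test} describes the set $\mathcal K^*$ in the variables in which it is used in \cite[(3.1)]{CNO}. The stress $T$ is listed there as symmetric, although by \eqref{lin} only $T_E$ is. Finally, $p$ is listed in $L^\infty(0,T_e;L^\infty(\Omega))$. By continuity in time this is possible only if $p^0$ is bounded, which is not assumed, and \cite[Definition 3.1]{CNO2} has $L^2(\Omega)$ in this place. Remark \ref{rem} provides a solution with bounded $p$ whenever $p^0$ is bounded.

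The \emph{Yosida problem} with parameter $\nu>0$ consists of \eqref{lin}, \eqref{bc}, \eqref{ic} and
\begin{equation}\label{yos}
p_t=F_\nu(\dev T_E-b),\qquad b_t=c\,p_t-d\,|p_t|\,b,
\end{equation}
where
\[
F_\nu(\xi)=\frac1\nu\{|\xi|-\sy\}_+\frac{\xi}{|\xi|},\qquad F_\nu(0)=0 .
\]
The map $F_\nu$ has Lipschitz constant $1/\nu$ and is the gradient of $\Phi_\nu(\xi)=\frac1{2\nu}\{|\xi|-\sy\}_+^2$.

\begin{tw}[main existence result]\label{main}
Under the assumptions \eqref{data} and \eqref{init}, the problem \eqref{lin}--\eqref{ic} has a global in time energy solution. More precisely:
\begin{enumerate}
\item[\rm(a)] For each $\nu>0$ the Yosida problem has exactly one solution $z^\nu\in\X$. It is an energy solution, with $|b|\le c/d$.
\item[\rm(b)] Every weak limit in $\X$ of a sequence $z^{\nu_k}$ with $\nu_k\to0$ is an energy solution, with $|b|\le c/d$, and satisfies the yield condition
\begin{equation}\label{yield}
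|\dev T_E-b|\le\sy\quad\text{a.e. in }\Omega\times(0,T_e).
\end{equation}
\item[\rm(c)] If $\Gamma_D=\partial\Omega$, the family $\{z^\nu\}_{\nu>0}$ is bounded in $\X$, so such limits exist.
\end{enumerate}
\end{tw}

The first sentence is \cite[Theorem 3.3]{CNO}, and it follows from (a) alone, for arbitrary $\Gamma_D$ and $\Gamma_N$. No limit is required, because the definition of solution in \cite{CNO} does not contain the yield condition. Parts (b) and (c) recover the limit solution constructed in \cite{CNO}, which is the one of mechanical interest. The bound in (c) is asserted in \cite{CNO} for mixed conditions as well, but Section \ref{sec:N} shows that it fails for some data whenever $\Gamma_N\ne\emptyset$. As in \cite{CNO}, it is not claimed that the limit satisfies \eqref{flow} pointwise.

We solve the Yosida problem in Section \ref{sec:Y} and complete the proof in Section \ref{sec:P}.

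\section{Solution of the Yosida problem}\label{sec:Y}

First we express $(u,T,A)$ through $p$, and then $b$ through $p_t$.

\begin{lem}[the linear equations]\label{lem:lin}
For $p\in H^1(0,T_e;H)$, the problem \eqref{lin}, \eqref{bc} has a unique solution $(u,T,A)\in H^1(0,T_e;H^1\times L^2\times H^2)$, which is a continuous affine function of $p$. Moreover,
\[
\dev T_E(t)=s(t)-Lp(t),
\]
where $s\in H^1(0,T_e;H)$ is determined by the data and $L:H\to H$ is linear and bounded.
\end{lem}

\begin{proof}
At a fixed time we seek $(u,A)\in H^1\times H^1$ with the Dirichlet values \eqref{bc} such that
\begin{multline}\label{weak}
(\D(\ve(u)-p),\ve(v))+2\mu_c(\skw\nabla u-A,\skw\nabla v-B)\\
+4l_c(\nabla\axl A,\nabla\axl B)=(f,v)+\langle g_N,v\rangle
\end{multline}
for all $(v,B)\in V\times H^1_0(\Omega;\so(3))$. The associated quadratic form is at least $2\mu\|\ve(v)\|^2+4l_c\|\nabla\axl B\|^2$. It is coercive by Korn's inequality $\|v\|_{H^1}\le C\|\ve(v)\|$ on $V$ and Poincar\'e's inequality on $H^1_0$. After lifting the Dirichlet values, the Lax-Milgram lemma gives a unique solution. Since $\axl A$ solves a Poisson equation with right hand side in $L^2$ and boundary values in $H^{3/2}$, it lies in $H^2$, with the corresponding estimate.

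Thus $(p,f,g_D,g_N,A_D)\mapsto(u,T,A)$ is a bounded linear map. It does not depend on time, so it also acts boundedly on $H^1$-functions of time. Let $s$ be the value of $\dev T_E$ for $p=0$, and let $-Lp$ be its value for zero data.
\end{proof}

\begin{lem}[the backstress]\label{lem:b}
For $q\in L^2(0,T_e;H)$, the problem $b_t=cq-d|q|b$, $b(0)=b^0$ has a unique solution $b=\BB q\in H^1(0,T_e;H)$. Almost everywhere,
\begin{equation}\label{bb}
|b|\le c/d,\qquad |b_t|\le2c|q|,\qquad b_t\cdot q\ge0 .
\end{equation}
For any two rates $q,\tilde q$ and all $t\in[0,T_e]$,
\begin{equation}\label{blip}
\|\BB q(t)-\BB\tilde q(t)\|\le2c\int_0^t\|q-\tilde q\|\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
For almost every $x$ the function $q(x,\cdot)$ is integrable. Fix such an $x$ and put $m(t)=d\int_0^t|q|\,d\tau$. The linear equation $y_t+d|q|y=h$ has the unique solution
\begin{equation}\label{voc}
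y(t)=e^{-m(t)}y(0)+\int_0^te^{m(\tau)-m(t)}h(\tau)\,d\tau .
\end{equation}
The choice $y(0)=b^0$, $h=cq$ defines $b$ as a measurable function of $(x,t)$. In this case $|h|=\frac cd\,m_t$, and so
\[
|b(t)|\le\tfrac cd\,e^{-m(t)}+\tfrac cd\,(1-e^{-m(t)})=\tfrac cd .
\]
It follows that $|b_t-cq|\le c|q|$. This gives the rest of \eqref{bb} and shows that $b\in H^1(0,T_e;H)$.

The difference $y=\BB q-\BB\tilde q$ solves the same linear equation with $y(0)=0$ and
\[
h=c(q-\tilde q)-d(|q|-|\tilde q|)\,\BB\tilde q,\qquad |h|\le2c|q-\tilde q| .
\]
The kernel in \eqref{voc} is at most $1$, hence $|y(t)|\le2c\int_0^t|q-\tilde q|\,d\tau$. Taking the norm in $L^2(\Omega)$ we obtain \eqref{blip}.
\end{proof}

\begin{tw}\label{tw:yos}
For each $\nu>0$ the Yosida problem has exactly one solution in $\X$.
\end{tw}

\begin{proof}
By the two lemmas, solutions correspond through $q=p_t$ to the fixed points in $L^2(0,T_e;H)$ of
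\[
(\Lambda q)(t)=F_\nu\Big(s(t)-Lp^0-L\int_0^tq\,d\tau-\BB q(t)\Big).
\]
This map takes its values in $C([0,T_e];H)$. By \eqref{blip},
\[
\|\Lambda q(t)-\Lambda\tilde q(t)\|\le M\int_0^t\|q-\tilde q\|\,d\tau,\qquad M=\frac{\|L\|+2c}{\nu}.
\]
Hence $\Lambda$ is a contraction with constant $\frac12$ on $C([0,T_e];H)$ with the norm $\max_te^{-2Mt}\|q(t)\|$, and Banach's theorem applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:P}

The first lemma computes the gap between the two sides of the energy inequality.

\begin{lem}[energy identity]\label{lem:id}
Let $(u,T,A,p,b)\in\X$ satisfy \eqref{lin} and \eqref{bc}. Then for every test pair and almost every $t$,
\begin{equation}\label{id}
\PP-\E_t=\int_\Omega\Big(p_t\cdot(\dev T_E-\dev\hat T)-\tfrac1c\,b_t\cdot(b-\hat b)\Big)dx .
\end{equation}
\end{lem}

\begin{proof}
The function $\E$ is absolutely continuous, and
\begin{align*}
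\E_t={}&(T,\nabla u_t)-(T_E,p_t)+\tfrac1c(b,b_t)\\
&+4l_c(\nabla\axl A,\nabla\axl A_t)-2\mu_c(\skw\nabla u-A,A_t).
\end{align*}
By Green's formula and the equation for $A$, the second line equals $4l_c\langle\partial_n\axl A,\axl A_{D,t}\rangle_{\partial\Omega}$. Next we apply \eqref{green} with $S=T-\hat T$ and $w=u_t$. Since $\hat T$ is symmetric and $\ve(u_t)=\D^{-1}T_{E,t}+p_t$, this gives
\[
(T,\nabla u_t)=(f+\Div\hat T,u_t)+\langle(T-\hat T)n,g_{D,t}\rangle_{\Gamma_D}+(\hat T,\D^{-1}T_{E,t}+p_t).
\]
Substituting and using $\tr p_t=0$ we arrive at \eqref{id}.
\end{proof}

The second lemma is needed only for part (c).

\begin{lem}[coercivity]\label{lem:co}
If $\Gamma_D=\partial\Omega$, there is $\alpha>0$ such that $(Lq,q)\ge\alpha\|q\|^2$ for all $q\in H$.
\end{lem}

\begin{proof}
Let $(u,A)\in H^1_0\times H^1_0$ solve \eqref{weak} with $p=q$ and zero data, and put $e=\ve(u)-q$. The choice $(v,B)=(u,A)$ gives
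\[
(Lq,q)=-(\D e,q)=(\D e,e)+2\mu_c\|\skw\nabla u-A\|^2+4l_c\|\nabla\axl A\|^2 .
\]
Thus a multiple of $(Lq,q)^{1/2}$ bounds the $L^2$-norms of $e$, of $\Div u=\tr e$, of $A$ (by Poincar\'e's inequality), and hence of $\skw\nabla u$. For $u\in H^1_0$, integration by parts and density give
\[
\|\ve(u)\|^2-\|\skw\nabla u\|^2=(\nabla u,\nabla u^{\top})=\|\Div u\|^2 .
\]
So it also bounds the norms of $\ve(u)$ and of $q=\ve(u)-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Throughout we write $\xi=\dev T_E-b=s-Lp-b$.

\medskip\noindent
\textbf{Step 1: part (a).} Let $z^\nu$ be given by Theorem \ref{tw:yos}. By \eqref{bb} we have $|b|\le c/d$, so only \eqref{ei} remains to be checked. The rate $p_t$ is a nonnegative multiple of $\xi$ and vanishes where $|\xi|\le\sy$. Therefore $p_t\cdot\xi\ge\sy|p_t|$. Using the equation for $b$ and then \eqref{test}, we see that the integrand in \eqref{id} equals
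\begin{align*}
p_t\cdot\xi-p_t\cdot(\dev\hat T-\hat b)+\frac dc|p_t|\,b\cdot(b-\hat b)
&\ge\frac d{2c}|p_t|\big(|\hat b|^2+2b\cdot(b-\hat b)\big)\\
&=\frac d{2c}|p_t|\big(|b|^2+|b-\hat b|^2\big)\ge0 .
\end{align*}
Hence $\E_t\le\PP$, and integration gives \eqref{ei}. This proves (a) and the existence statement.

\medskip\noindent
\textbf{Step 2: part (b).} The conditions \eqref{lin}, \eqref{bc}, \eqref{ic} and $|b|\le c/d$ define a closed convex subset of $\X$. Fix $t$ and a test pair. On this subset $\E(0)$ is constant, $\E(t)$ is continuous and convex, and $\int_0^t\PP\,d\tau$ is continuous and affine. (For the term on $\Gamma_D$, use \eqref{green} with a fixed lifting $w$ of $g_{D,t}$.) The energy solutions with $|b|\le c/d$ thus form a closed convex set, and such a set is weakly closed.

A weakly convergent sequence $z^{\nu_k}$ is bounded, so \eqref{yos} gives
\[
\{|\xi^{\nu_k}|-\sy\}_+=\nu_k\,|p^{\nu_k}_t|\longrightarrow0\quad\text{in }L^2(\Omega\times(0,T_e)).
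\]
The functional $\xi\mapsto\int_0^{T_e}\!\int_\Omega\{|\xi|-\sy\}_+^2\,dx\,dt$ is continuous and convex on $L^2$, hence weakly lower semicontinuous. It therefore vanishes at the limit, which is \eqref{yield}.

\medskip\noindent
\textbf{Step 3: part (c).} For $z^\nu$, the chain rule, Lemma \ref{lem:co} and the last inequality in \eqref{bb} give
\[
\frac{d}{dt}\int_\Omega\Phi_\nu(\xi)\,dx=(p_t,\,s_t-Lp_t-b_t)\le(p_t,s_t)-\alpha\|p_t\|^2 .
\]
The integral of $\Phi_\nu(\xi)$ is nonnegative, and it vanishes at $t=0$ by \eqref{init}. Integrating in time and applying the Cauchy-Schwarz inequality, we get
\[
\|p_t\|_{L^2(0,T_e;H)}\le\alpha^{-1}\|s_t\|_{L^2(0,T_e;H)} .
\]
Together with \eqref{ic}, the bound $|b_t|\le2c|p_t|$ and Lemma \ref{lem:lin}, this bounds $z^\nu$ in $\X$ independently of $\nu$.

Finally, suppose that the data satisfy \eqref{data} for every $T_e$. By uniqueness each $z^\nu$ is then defined on $[0,\infty)$, and in case (c) a diagonal sequence converges weakly on every bounded interval.
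\end{proof}

\begin{rem}\label{rem}
The proof of (a) works for any Lipschitz map $F$ in place of $F_\nu$ such that $F(\xi)$ is a nonnegative multiple of $\xi$ and vanishes for $|\xi|\le\sy$. If $F$ is bounded, for instance $F_\nu$ followed by the projection onto a ball centred at $0$, then $p-p^0$ is bounded. For bounded $p^0$ we thus obtain an energy solution with $p\in L^\infty(0,T_e;L^\infty(\Omega))$.

Even $F=0$ is allowed: by \eqref{id}, the elastic evolution with $p\equiv p^0$ and $b\equiv b^0$ satisfies \eqref{ei} with equality, whether or not \eqref{test} is imposed. Definition \ref{def} by itself therefore does not force plastic flow. This is why we have included (b) and (c).
\end{rem}

\section{A counterexample for traction boundary conditions}\label{sec:N}

This section is not used in the proof above. It shows that part (c) does not extend to mixed boundary conditions, and that for these conditions \eqref{yield} cannot be added to Definition \ref{def}.

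\begin{tw}\label{tw:N}
Let $\Gamma_N\neq\emptyset$. There is $g\in L^2(\Gamma_N;\R^3)$ with the following property. If $g_N=tg$ and $f,g_D,A_D,p^0,b^0$ vanish, then \eqref{data} and \eqref{init} hold, but no energy solution satisfies \eqref{yield}. For these data $\|p^\nu_t\|_{L^2(0,T_e;H)}\to\infty$ as $\nu\to0$.
\end{tw}

\begin{proof}
The hypotheses hold for any $g\in L^2(\Gamma_N;\R^3)$, since $T_E^0=0$. Suppose that an energy solution satisfies \eqref{yield}. As $b$ is bounded, there is $t>0$ with $\dev T_E(t)\in L^\infty(\Omega)$. We have $t\langle g,v\rangle=(T(t),\nabla v)$ for $v\in V$. Splitting $T=\dev T_E+\frac13(\tr T)I+\skw T$, we find a constant $C_g$ such that
\begin{equation}\label{nec}
|\langle g,v\rangle|\le C_g\,N(v)\quad\text{for all }v\in V,
\end{equation}
where $N(v)=\|\nabla v\|_{L^1(\Omega)}+\|\Div v\|+\|\skw\nabla v\|$.

Choose $x_0\in\Gamma_N$ and $\chi\in C_c^\infty(\R^3)$ with $\chi=1$ near $x_0$ and $\chi=0$ on $\Gamma_D$. For small $\delta>0$ the point $y_\delta=x_0+\delta n(x_0)$ has distance $\delta$ from $\Omega$, and
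\[
v_\delta(x)=\chi(x)\,\nabla\frac1{|x-y_\delta|}
\]
belongs to $V$. The gradient of a harmonic function is free of divergence and curl. Hence $\Div v_\delta$ and $\skw\nabla v_\delta$ contain only terms with the factor $\nabla\chi$, and they are bounded uniformly in $\delta$. Also $|\nabla v_\delta|\le C|x-y_\delta|^{-3}$ in $\Omega$. Therefore $N(v_\delta)\le C\log(1/\delta)$.

On the other hand, $|v_\delta|\ge(2\delta)^{-2}$ on the part of $\Gamma_N$ within distance $\delta$ of $x_0$, whose area is of order $\delta^2$. So $\|v_\delta\|_{L^2(\Gamma_N)}\ge1/(C\delta)$, and the family $v_\delta/N(v_\delta)$ is unbounded in $L^2(\Gamma_N;\R^3)$. By the uniform boundedness principle, some $g\in L^2(\Gamma_N;\R^3)$ violates \eqref{nec} for every constant $C_g$.

Suppose that for this $g$ the rates $p_t^{\nu_k}$ were bounded in $L^2(0,T_e;H)$ along a sequence $\nu_k\to0$. Then $z^{\nu_k}$ would be bounded in $\X$ by Lemmas \ref{lem:lin} and \ref{lem:b}. Theorem \ref{main}(b) would give an energy solution satisfying \eqref{yield}, a contradiction.
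\end{proof}

Consequently the uniform bounds in \cite[Theorems 5.1 and 5.2]{CNO} do not hold for all data when $\Gamma_N\ne\emptyset$. The step that does not carry over is the inequality $\|\nabla v\|^2\le C(\|\Div v\|^2+\|\operatorname{curl}v\|^2)$. It is valid on $H^1_0(\Omega;\R^3)$, but the fields $v_\delta$ violate it on $V$. The existence statement \cite[Theorem 3.3]{CNO} nevertheless holds for these boundary conditions, by Theorem \ref{main}(a).

\end{document}
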